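# Ranks and minors of character matrices: beyond Chapman's evil determinant

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chapman's "evil determinant", evaluated by Vsemirnov, is one half-size minor of the matrix $(\chi(j-i))$, where $\chi$ is the Legendre symbol. We study the whole matrix. For every primitive Dirichlet character, every contiguous block has asymptotically maximal rank. Hence any $N=p^{1-o(1)}$ consecutive Legendre symbols, with $N\le 2p$, have linear complexity $N/2+o(N)$ in characteristic zero. Over $\mathbb F_2$ we prove a lower bound of order $p$ for all segments of length comparable to $p$. The best previous bound valid for all primes had order $\sqrt p\log p$. Finally, we express every minor of the Legendre matrix as a Schur function, and we evaluate an evil determinant for characters of every order.

## 1. Introduction

Let $\chi$ be a primitive Dirichlet character modulo $q$. A *block* is a matrix
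$$\big(\chi(s+i-j)\big)_{0\le i<m,\ 0\le j<m'},\qquad s\in\mathbb Z .$$
Reversing its columns gives a Hankel matrix. Throughout, $p$ is an odd prime, $n=(p-1)/2$, and $e(x)=e^{2\pi ix}$.

### Previous results

**Determinants.** Let $\chi$ be the Legendre symbol modulo $p$. Chapman [1] evaluated Hankel blocks of sizes $n$ and $n+1$ in a special position. He also conjectured the value of the evil determinant $\det(\chi(j-i))_{0\le i,j\le n}$. Vsemirnov [11, 12] proved the conjecture, and Wang, Wu and Ni [13] extended it to
$$\det\big(t+\chi(j-i)\big)_{0\le i,j\le n}=\begin{cases}\chi(2)\,pb\,t-a,&p\equiv1\pmod 4,\\ 1,&p\equiv 3\pmod 4.\end{cases}\tag{1}$$
Here $a+b\sqrt p=\varepsilon^{(2-\chi(2))h}$, where $\varepsilon$ and $h$ are the fundamental unit and class number of $\mathbb Q(\sqrt p)$. Sun [10] conjectured many neighbouring evaluations. These have been treated one at a time; see for example [15].

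**Ranks.** For an $m\times m$ block in general position modulo $p$, with $m\le p$, comparing the Hilbert–Schmidt and operator norms gives rank at least $m(m-1)/p$. To my knowledge, no asymptotic formula for the rank was known.

The rank problem has mostly been studied in terms of linear complexity. The *linear complexity* $L_K(c_1,\dots,c_N)$ is the least order $L$ of a recurrence $c_{i+L}=\sum_{0\le j<L}\alpha_jc_{i+j}$ over the field $K$ that the given terms satisfy. It is an upper bound for the rank of the Hankel matrices formed from these terms.

Let $\ell(x)=1$ if $x$ is a quadratic non-residue modulo $p$, and $\ell(x)=0$ otherwise. It is conjectured that
$$L_{\mathbb F_2}(\ell(1),\dots,\ell(N))=N/2+o(N)\qquad(N\le p).\tag{2}$$
Winterhof [14, §3.3] singles out improving the lower bound as an important problem. Grünberger and Winterhof [4] proved (2) when $p\equiv\pm3\pmod 8$. For $p\equiv\pm1\pmod 8$ the best known lower bound is of order $N(\log p)/\sqrt p$. It is proved in [4] and improves on [2].

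### New results

The main theorem determines the rank of blocks in every position.

**Theorem 1.** *For every $\delta>0$ there are $q_0$ and $\eta>0$ with the following property. Let $\chi$ be primitive modulo $q\ge q_0$, and let $B$ be any block whose shorter side has length $m$.*

*(a) We have $\ \min(m,\varphi(q))-\delta q\le \operatorname{rank}B\le\min(m,\varphi(q))$.*

*(b) If $q=p$ is prime and $p^{1-\eta}\le m\le p$, then $\operatorname{rank}B\ge(1-\delta)m$.*

**Corollary 2.** *For every $\delta>0$ there is $\eta>0$ such that, for all large $p$, all nonprincipal $\chi$ modulo $p$, all $s\in\mathbb Z$ and all $p^{1-\eta}\le N\le2p$,*
$$\big|L_{\mathbb C}(\chi(s+1),\dots,\chi(s+N))-N/2\big|\le\delta N .$$

This is the characteristic-zero form of (2) for long segments, with an arbitrary starting point. For the binary problem itself we obtain the right order of magnitude when $N\asymp p$.

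**Theorem 3.** *(a) For every $\kappa\in(0,1]$ there is $c(\kappa)>0$ such that, for every $p$, every field $K$ of characteristic different from $p$, every $s$ and every $N\ge\kappa p$,*
$$L_K(\ell(s),\dots,\ell(s+N-1))> c(\kappa)\,p-1 .$$

*(b) Let $n_p$ be the least quadratic non-residue modulo $p$. For $N<p$,*
$$L_{\mathbb F_2}(\ell(1),\dots,\ell(N))\ge\tfrac12\lfloor N/n_p\rfloor .$$

Part (b) is elementary, but it already improves the exponent in [4]. Indeed $n_p\ll p^{0.152}$ by Burgess's theorem, and $n_p\ll\log^2p$ under the generalized Riemann hypothesis.

We turn to exact formulas. Let $\chi$ be the Legendre symbol and $\zeta$ any primitive $p$-th root of unity. Put
$$x_0=1,\qquad x_k=\chi(k)\zeta^k\ \ (1\le k<p),\qquad \tau=\sum_{k=1}^{p-1}\chi(k)\zeta^k,\qquad t=\frac{\chi(2)}{\tau}.$$
Then $\tau^2=\chi(-1)p$. Let $U$ be the value of (1) at this $t$. Thus $U=b\tau-a$ if $p\equiv1\pmod4$, and $U=1$ otherwise.

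For a weakly decreasing $\lambda\in\mathbb Z^p$, let $s_\lambda(x)$ be the Schur function of $x_0,\dots,x_{p-1}$. It is the alternant with exponents $\lambda+(p-1,\dots,1,0)$ divided by the alternant with exponents $(p-1,\dots,1,0)$.

**Theorem 4.** *Let $0\le i_1<\dots<i_m<p$, and let $j_1,\dots,j_m$ be distinct integers. Define $\mu_0,\dots,\mu_{p-1}$ by $\mu_{i_u}=2j_u$, and by $\mu_i=2i-p$ for all other $i$. Let $\operatorname{inv}\mu$ be the number of inversions of $\mu$, and let $\lambda+(p-1,\dots,0)$ be its decreasing rearrangement. Then*
$$\det\big(t+\chi(j_v-i_u)\big)_{u,v=1}^m=\chi(2)\,(-1)^{\operatorname{inv}\mu}\,\big(\chi(-1)t\big)^{n+1-m}\,U\,s_\lambda(x).\tag{3}$$

The left side has the form $D_0+D_1t$ with $D_0,D_1\in\mathbb Z$, and $t$ is irrational. So (3) determines the minor $D_0=\det(\chi(j_v-i_u))$. The evil determinant is the case $\lambda=0$. In Section 6 we deduce closed formulas for all sizes $n+O(1)$ and all bounded shifts.

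**Theorem 5.** *Let $\chi$ have order $d\ge2$ modulo $p$, and let $S=\{1\le i<p: d\nmid i\}$. Then, for some fourth root of unity $\omega$,*
$$\det\big(\chi(j-i)^{\,j}\big)_{i,j\in S}=\frac{\omega}{dp}\sum_{z^d=1}\ \prod_{k=1}^{p-1}\big(z-\bar\chi(k)\zeta^k\big).$$

For $d=2$ the determinant is, up to sign, the evil determinant with one row and column removed. When $p\equiv1\pmod 4$, the two products are the ones that give $\varepsilon^{\pm(2-\chi(2))h}$ in [12].

**What is not proved.** Conjecture (2), with the constant $1/2$ over $\mathbb F_2$, remains open for $p\equiv\pm1\pmod8$. The proof of Theorem 1 uses compactness and gives no explicit $q_0$ or $\eta$.

**Method.** After a Fourier transform, a kernel vector of a block becomes a band-limited sequence that stays band-limited when multiplied by the transform of $\chi$. Locally, that transform looks like a sequence of independent random variables. The main step is an uncertainty principle for such random multipliers (Lemma 7). Its proof shows that a nonzero solution would determine a meromorphic function that is measurable at infinity, and therefore deterministic.

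The passage from Toeplitz matrices to random diagonal operators follows Sen and Virág [9]. The Gaussian limit in Section 4.2 uses the moment method of Davenport and Erdős [3]. The points $\chi(k)\zeta^k$ already occur in Vsemirnov's proof [12]. Standard facts on Gauss sums and the Weil and Pólya–Vinogradov bounds can be found in [6].

## 2. An uncertainty principle for random multipliers

For a compact interval $J$ of positive length $|J|$, let $PW(J)$ be the space of entire functions
$$f(z)=\int_J\phi(\theta)e(z\theta)\,d\theta,\qquad \phi\in L^2(J).$$
If $|J|<1$, restriction to $\mathbb Z$ identifies $PW(J)$ with the space of sequences in $\ell^2(\mathbb Z)$ whose spectrum lies in $J$ modulo 1. If $f\in PW(J)$ and $g\in PW(J')$, then $fg\in PW(J+J')$.

**Lemma 6.** *Let $0\ne F\in PW(J)$, and let $Z(R)$ count the zeros of $F$ in $|z|\le R$ with multiplicity. Then $\liminf_{R\to\infty} Z(R)/2R\le|J|$.*

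*Proof.* Multiplying by an exponential, we may centre $J$ at 0. Then $|F(z)|\ll e^{\pi|J||\operatorname{Im}z|}$. Jensen's formula gives $\int_1^RZ(y)\,dy/y\le2|J|R+O(\log R)$. ∎

Call a random sequence $(\xi_j)_{j\in\mathbb Z}$ of complex numbers *$\rho$-admissible* if its coordinates are independent and there is a deterministic set $S\subset\mathbb Z$ such that:

- $|S\cap[-R,R]|/2R\to\rho$ as $R\to\infty$;
- $\xi_j=0$ almost surely for $j\notin S$;
- for $j\in S$, we have $\xi_j\neq0$ almost surely and $\mathbb P(\xi_j=c)\le\frac12$ for every $c\in\mathbb C$.

Fix compact intervals $J,J'$ of positive length with $|J|+|J'|<1$. Let $E=E(J,J')$ be the set of $\xi\in\mathbb C^{\mathbb Z}$ for which there exist
$$0\ne f\in PW(J),\quad g\in PW(J'),\qquad g(j)=\xi_jf(j)\ \text{ for all } j\in\mathbb Z.\tag{4}$$

We encode (4) by a bounded operator. For continuous $u:\mathbb R/\mathbb Z\to\mathbb C$, let $\mathcal M_u$ be the Fourier multiplier that multiplies the wave $j\mapsto e(j\theta)$ by $u(\theta)$. Choose continuous $u,u':\mathbb R/\mathbb Z\to[0,1]$ whose zero sets are $J$ and $J'$ modulo 1. Let $X$ and $Y$ be the diagonal operators with entries $(1+|\xi_j|^2)^{-1/2}$ and $\xi_j(1+|\xi_j|^2)^{-1/2}$. Put
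$$A(\xi)=X\mathcal M_uX+Y^*\mathcal M_{u'}Y.\tag{5}$$

Then $0\le A(\xi)\le1$. A vector $h$ lies in the kernel exactly when $f=Xh$ has spectrum in $J$ and $g=Yh=\xi f$ has spectrum in $J'$. Every solution of (4) arises in this way, because $h=X^{-1}f$ satisfies $|h(j)|^2=|f(j)|^2+|g(j)|^2$. Thus
$$E=\{\xi:\ker A(\xi)\ne0\}.$$

The map $\xi\mapsto A(\xi)$ is continuous from the product topology to the strong operator topology. So the projection onto the kernel, $\Pi(\xi)=\lim_k(1-A(\xi))^k$, is a Borel function of $\xi$, and $E$ is a Borel set.

**Lemma 7.** *If $\xi$ is $\rho$-admissible, $|J|<\rho$ and $|J|+|J'|<1$, then $\mathbb P(\xi\in E)=0$.*

*Proof.* Suppose that $\mathbb P(E)>0$. Enumerate the standard basis vectors $\mathbf e_j$ in some fixed order. For $\xi\in E$, let $h$ be the first nonzero vector among the $\Pi(\xi)\mathbf e_j$. Let $(f,g)$ be the corresponding solution of (4), and let $\Phi_\xi=g/f$, a meromorphic function on $\mathbb C$.

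The Taylor coefficients of $f$ and $g$ at any point are Borel functions of $\xi$. Hence so is the value $\Phi_\xi(j)\in\mathbb C\cup\{\infty\}$ at each integer $j$.

*Step 1. If $\xi,\tilde\xi\in E$ differ in finitely many coordinates, then $\Phi_\xi=\Phi_{\tilde\xi}$.*

The function $F=f\tilde g-\tilde fg$ lies in $PW(J+J')$ and vanishes at all but finitely many integers. Write $F(z)=\int\psi(\theta)e(z\theta)\,d\theta$, and regard $\psi$ as a function on an interval of length 1 containing $J+J'$. It has only finitely many nonzero Fourier coefficients, so it is a trigonometric polynomial. It also vanishes on an interval, because $|J+J'|<1$. Therefore $\psi=0$ and $F=0$.

*Step 2. There are constants $c_j\in\mathbb C\cup\{\infty\}$ such that $\Phi_\xi(j)=c_j$ for all $j$, almost surely on $E$.*

Suppose this fails for some $j$. Then there are sets $E_1,E_2\subset E$ of positive probability on which $\Phi_\xi(j)$ takes values in disjoint sets. Let $\mathcal F_R$ be the $\sigma$-field generated by the $\xi_i$ with $|i|>R$. By the backward martingale theorem and Kolmogorov's zero–one law,
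$$\mathbb P(E_\nu\mid\mathcal F_R)\to\mathbb P(E_\nu)>0\quad\text{almost surely},\qquad \nu=1,2.$$
So for some $R$, some choice of the coordinates with $|i|>R$ extends both to a point of $E_1$ and to a point of $E_2$. This contradicts Step 1.

*Step 3. Counting zeros.*

Almost surely on $E$ we have $g\ne0$. Otherwise $f$ would vanish on $S$, which contradicts Lemma 6 because $|J|<\rho$. Thus $0\ne fg\in PW(J+J')$.

If $f(j)\ne0$, then $\xi_j=\Phi_\xi(j)=c_j$. So whenever $\xi_j\ne c_j$, both $f$ and $g$ vanish at $j$. Also $g(j)=0$ for $j\notin S$. Therefore $fg$ vanishes at $j$ to order at least
$$Z_j=\begin{cases}1,&j\notin S,\\ 2\cdot\mathbf 1_{\xi_j\ne c_j},&j\in S.\end{cases}$$
The $Z_j$ are independent and bounded, and $\mathbb EZ_j\ge1$. By the strong law of large numbers,
$$\liminf_{R\to\infty}\frac1{2R}\sum_{|j|\le R}Z_j\ge1\quad\text{almost surely}.$$
Lemma 6 now gives $|J|+|J'|\ge1$, a contradiction. ∎

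Since $E$ is Borel, Lemma 7 also holds when the law of $\xi$ is a mixture of $\rho$-admissible laws.

## 3. From local limits to ranks

**Proposition 8.** *Let $M\to\infty$ along a sequence. For each $M$, let $c:\mathbb Z/M\to\mathbb C$ be a random function, and put*
$$\xi_j=M^{-1/2}\sum_{x\bmod M}c(x)e(xj/M).$$
*Assume that for every choice of $j_0=j_0(M)$, every subsequence has a further subsequence along which $(\xi_{j_0+j})_{j\in\mathbb Z}$ converges in law, in the product topology, to a mixture of $\rho$-admissible sequences.*

*Then for all $s=s(M)$ and all $m=m(M)\le M$ with $\limsup m/M\le\rho$,*
$$\mathbb E\dim\ker\big(c(s+i-j)\big)_{0\le i,j<m}=o(M).$$

*Proof.* Suppose the expectation is at least $4\delta M$ along a subsequence, where $\delta>0$. We may assume that $m/M\to\alpha\in[4\delta,\rho]$ and that $s/M\to\sigma$ modulo 1. Put
$$J=[0,\alpha-3\delta],\qquad J'=[\sigma+\alpha-\delta,\ \sigma+1+\delta].$$
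Then $|J|<\rho$ and $|J|+|J'|=1-\delta$.

The kernel vectors $v$ supported in $[0,(\alpha-3\delta)M]$ form a space of expected dimension at least $(\delta-o(1))M$. For such a $v$, the cyclic convolution $c*v$ vanishes at $s,\dots,s+m-1$. Put $f(j)=\sum_xv(x)e(xj/M)$. Then $f$ has spectrum in $J$. For large $M$, the sequence
$$\xi_jf(j)=M^{-1/2}\sum_x(c*v)(x)e(xj/M)$$
has spectrum in $J'$ modulo 1.

Define $A_M$ on $\ell^2(\mathbb Z/M)$ by formula (5). Each vector $X^{-1}f$ lies in its kernel, so $\mathbb E\dim\ker A_M\ge(\delta-o(1))M$. The dimension is the trace of the projection onto the kernel. Hence there is $j_0$ for which the expected spectral measure $\nu_M$ of $A_M$ at $\mathbf e_{j_0}$ satisfies
$$\nu_M(\{0\})\ge\delta-o(1).$$

Pass to a subsequence along which $(\xi_{j_0+j})_j$ converges in law to a mixture $\xi^\infty$ as in the hypothesis. Let $\nu$ be the expected spectral measure of $A(\xi^\infty)$ at $\mathbf e_0$. We claim that $\nu_M\to\nu$ weakly. All these measures live on $[0,1]$, so it suffices to compare their $k$-th moments for each $k$.

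First replace $u,u'$ in (5) by trigonometric polynomials. The multipliers become finite combinations of shifts. For large $M$, the two diagonal entries $\langle A_M^k\mathbf e_{j_0},\mathbf e_{j_0}\rangle$ and $\langle A(\xi^\infty)^k\mathbf e_0,\mathbf e_0\rangle$ are then given by the same bounded continuous function of finitely many coordinates. So the expectations converge. Approximating $u,u'$ uniformly by trigonometric polynomials changes all the operators by a uniformly small amount in norm. The claim follows.

The set $\{0\}$ is closed, so $\nu(\{0\})\ge\limsup\nu_M(\{0\})\ge\delta$. Thus $\ker A(\xi^\infty)\ne0$ with positive probability, contrary to Lemma 7. ∎

## 4. Proof of Theorem 1

The circulant matrix $(\chi(i-j))_{i,j\bmod q}$ has exactly $\varphi(q)$ nonzero eigenvalues. This gives the upper bound in (a).

For the lower bounds it suffices to treat square blocks. Replacing $\chi(x)$ by $\chi(x)e(kx/q)$ multiplies a block on each side by an invertible diagonal matrix, so it preserves the rank. We take $k$ uniformly at random modulo $q$.

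### 4.1. Part (a)

Consider any sequence of primitive characters with $q\to\infty$, and $m\times m$ blocks with $m\le\varphi(q)$. It suffices to show that the corank is $o(q)$ along a subsequence. We apply Proposition 8 with $M=q$ and $c(x)=\chi(x)e(kx/q)$. By primitivity,
$$\xi_j=q^{-1/2}\tau(\chi)\,\bar\chi(k+j),$$
where $\tau(\chi)$ is the Gauss sum, of absolute value $\sqrt q$. This sequence is stationary, so $j_0$ plays no role.

Passing to a subsequence, we may assume the following:

- $\varphi(q)/q\to\rho$;
- $\xi$ converges in law to a stationary sequence $\xi^\infty$, with $|\xi_j^\infty|\in\{0,1\}$;
- for each integer $d$, the conductor of $\chi^d$ is either bounded or tends to infinity.

The integers $d$ for which this conductor is bounded form a subgroup of $\mathbb Z$ that does not contain 1. Choose a prime $r$ such that the subgroup lies in $r\mathbb Z$.

**Lemma 9.** *Fix a finite set $H\subset\mathbb Z$ and integers $a_h,b_h\ge0$ with $a_h+b_h>0$ for $h\in H$. Put $d_h=a_h-b_h$. If $r\nmid d_{h_0}$ for some $h_0\in H$, then*
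$$\frac1q\sum_{k\bmod q}\ \prod_{h\in H}\chi(k+h)^{a_h}\,\bar\chi(k+h)^{b_h}\longrightarrow0 .$$

*Proof.* By the Chinese remainder theorem, the average is a product of local averages, one for each prime power exactly dividing $q$. Each has absolute value at most 1, so it suffices to find one that tends to 0.

The conductor of $\chi^{d_{h_0}}$ tends to infinity, and hence so does its largest prime-power divisor. Let $\varpi$ be the corresponding prime, let $\varpi^\alpha\,\|\,q$, and let $\psi$ be the component of $\chi$ modulo $\varpi^\alpha$. Then $\varpi^\alpha\to\infty$, the character $\psi$ is primitive, and $\psi^{d_{h_0}}$ is nonprincipal.

If $\alpha=1$, the elements of $H$ are eventually distinct modulo $\varpi$. Weil's bound shows that the local average is $O_H(\varpi^{-1/2})$.

If $\alpha\ge2$, put $\beta=\lfloor\alpha/2\rfloor$ and $F(X)=\prod_h(X+h)^{d_h}$. Only those $k$ with all $k+h$ prime to $\varpi$ contribute. For such $k$,
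$$F(k+\varpi^{\alpha-\beta}y)\equiv F(k)\Big(1+\varpi^{\alpha-\beta}y\sum_h\frac{d_h}{k+h}\Big)\pmod{\varpi^\alpha}.$$
By primitivity, $y\mapsto\psi(1+\varpi^{\alpha-\beta}y)$ is a faithful character of $\mathbb Z/\varpi^\beta$. Averaging over $y$ therefore kills every $k$ except those with
$$G(k)\equiv0\pmod{\varpi^\beta},\qquad\text{where}\quad G(X)=\sum_hd_h\prod_{h'\ne h}(X+h').$$

The polynomial $G$ is fixed, and it is nonzero because $G(-h_0)\ne0$. We claim that the proportion of residues that are roots of $G$ tends to 0 as $\varpi^\beta\to\infty$. For large $\varpi$ this proportion is at most $(\deg G)/\varpi$. For fixed $\varpi$ it decreases, as $\beta\to\infty$, to the Haar measure of the finite set of roots of $G$ in $\mathbb Z_\varpi$, which is 0. ∎

Let $\omega_j$, $j\in\mathbb Z$, be independent uniform $r$-th roots of unity, independent of $\xi^\infty$. By Lemma 9, the bounded sequences $(\xi_j^\infty)$ and $(\omega_j\xi^\infty_j)$ have the same mixed moments. So they have the same law.

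It remains to find the density of the support. Hausman and Shapiro [5] proved that the number of integers coprime to $q$ in a random interval of length $R$ has variance at most $R\varphi(q)/q$. Letting $q\to\infty$ gives
$$\mathbb E\Big(\frac1R\sum_{j=1}^R|\xi^\infty_j|-\rho\Big)^2\le\frac1R.$$
By Birkhoff's theorem the support of $\xi^\infty$ has a density almost surely, and by this inequality the density equals $\rho$.

So, conditionally on $\xi^\infty$, the sequence $(\omega_j\xi^\infty_j)$ is $\rho$-admissible. Proposition 8 now proves (a). ∎

### 4.2. Part (b)

If (b) fails, there is a sequence of $m\times m$ blocks with $p\to\infty$, $m=p^{1-o(1)}$ and corank greater than $\delta m$. By (a), $m=o(p)$. We embed each block in a circulant matrix of size comparable to $m$.

Let $W_0=[s-m,s+m]\cap\mathbb Z$. Define an interval $W\supset W_0$ as follows.

- *Case 1.* If $W_0+W_0$ contains no multiple of $p$, put $W=W_0$.
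- *Case 2.* If $W_0+W_0$ contains a multiple $P$ of $p$, put $W=\{x\in\mathbb Z:|x-P/2|\le2m\}$.

In Case 2, for large $p$, two elements of $W$ sum to $0$ modulo $p$ exactly when they sum to $P$.

Put $M=|W|$ and $H=p/M$. Then $2m<M\le4m+1$, $H\to\infty$ and $H=p^{o(1)}$. Let $c$ be the $M$-periodic function equal to $\chi(x)e(kx/p)$ on $W$. Then
$$\xi_j=M^{-1/2}\sum_{x\in W}\chi(x)\,e\Big(x\Big(\frac kp+\frac jM\Big)\Big).$$
We verify the hypothesis of Proposition 8 with $\rho=1$. All estimates below are uniform in the indices.

*Second moments.* Averaging over $k$ gives
$$\mathbb E\,\xi_j\bar\xi_l=\frac1M\sum_{x\in W}|\chi(x)|^2e\Big(\frac{(j-l)x}M\Big)=\mathbf 1_{j\equiv l\ (M)}+O(1/M).$$
In Case 1 we have $\mathbb E\,\xi_j\xi_l=0$. In Case 2,
$$|\mathbb E\,\xi_j\xi_l|=\frac1M\Big|\sum_{x\in W}\chi^2(x)\,e\Big(\frac{(j-l)x}M\Big)\Big|.$$
Suppose $j\not\equiv l\pmod M$. If $\chi^2$ is principal, this is $O(1/M)$. Otherwise it is $O(\sqrt p\log p/M)$, by completing the sum. In all cases distinct coordinates are asymptotically uncorrelated as vectors in $\mathbb R^2$.

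*Gaussian limit.* Expanding $\chi$ in additive characters gives
$$\xi_j=\sum_{h\bmod p}w_j(h)\bar\chi(h-k),\qquad w_j(h)=\frac1{\tau(\bar\chi)\sqrt M}\sum_{x\in W}e\Big(x\Big(\frac hp+\frac jM\Big)\Big).$$
Let $\Delta_j(h)$ be the distance from $h+jH$ to $p\mathbb Z$. Parseval's identity and the geometric series bound give
$$\sum_h|w_j(h)|^2=1,\qquad |w_j(h)|\le\min\big(H^{-1/2},\ H^{1/2}/\Delta_j(h)\big).$$

Discard the terms with $\Delta_j(h)>H^2$. Their coefficients have total square mass $O(1/H)$. The matrix $(\bar\chi(h-k))_{h,k}$ has norm $\sqrt p$, so the discarded part of $\xi_j$ has mean square $O(1/H)$. Only $O(H^2)=p^{o(1)}$ terms remain.

Now compare with a model in which the values $\bar\chi(h-k)$ are replaced by independent variables, uniform on the group of nonzero values of $\chi$. By Weil's bound, the expectation of any product of $\nu$ of these values or their conjugates differs from its model value by $O_\nu(p^{-1/2})$. So each mixed moment of fixed order of the truncated sums differs from its model value by at most $p^{-1/2+o(1)}$.

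In the model the sums are centred. Their joint cumulants of order $\nu\ge3$ are $O_\nu(H^{1-\nu/2})$, which tends to 0. By the method of moments, every subsequence of $(\xi_{j_0+j})_j$ has a further subsequence that converges in law to a centred Gaussian sequence with the limiting covariances.

By the second-moment estimates, the coordinates of this limit are independent and have mean square 1. Being Gaussian, they have no atoms. The limit is therefore $1$-admissible. Proposition 8 gives corank $o(M)=o(m)$, a contradiction. ∎

### 4.3. Proof of Corollary 2

Let $L(N)$ be the complexity of the first $N$ terms. These terms contain a square Hankel matrix of size $\lceil N/2\rceil$, whose rank is at most $L(N)$. Theorem 1(b) gives the lower bound.

For the upper bound we use Massey's theorem [8]: if $L(N'+1)>L(N')$, then $L(N'+1)=N'+1-L(N')$. Suppose $L(N)>N/2$, and let $N'<N$ be the last index at which $L$ increases. Then $L(N)=N'+1-L(N')$, so $N'>N/2-1$. After decreasing $\eta$, the lower bound applies to $N'$ with $\delta/2$ in place of $\delta$. Hence $L(N)\le(1+\delta)N/2+1$, which suffices for large $p$. ∎

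**Remark.** For a given block of Legendre symbols, Theorem 1(b) also holds in all but a few positive characteristics. The block has a nonzero integer minor $D$ of size at least $(1-\delta)m$, and $|D|\le m^{m/2}$ by Hadamard's inequality. If its rank modulo a prime $r$ is less than $(1-2\delta)m$, then $r^{\lceil\delta m\rceil}$ divides $D$. So the product of all such primes $r$ is at most $m^{1/(2\delta)}$.

## 5. Proof of Theorem 3

A finite sequence of complexity $L$ extends, by its recurrence, to an infinite sequence $(\sigma_x)$. Let $C$ be the companion matrix of the recurrence. By the Cayley–Hamilton theorem, each subsequence $i\mapsto\sigma_{x+ai}$ is annihilated by the characteristic polynomial $v_a$ of $C^a$. This polynomial is monic of degree $L$.

**Part (a).** We use multiplicativity to spread the recurrence over most of $\mathbb Z/p$. Put
$$B_0=\lceil3/\kappa\rceil,\qquad B=B_0!,\qquad Q=10BB_0.$$
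Let $L$ be the complexity of the segment, and suppose that $Q^2(L+1)\le\kappa p/3$. We derive a contradiction, which proves (a) with $c(\kappa)=\kappa/(3Q^2)$. Note that the supposition gives $p>B$.

Let $(\sigma_x)_{x\ge s}$ extend the segment. Define
$$V(X)=\sum_iV_iX^i=(X-1)\prod_{a=1}^Qv_a(X),\qquad R(y)=\sum_iV_i\,\ell(y+i)\quad(y\in\mathbb Z/p).$$
The polynomial $V$ is monic. Its degree $D=QL+1$ satisfies $QD\le\kappa p/3$ and $BD\le p/10$.

*Claim. $R(y)=0$ unless $\|By/p\|\le1/10$,* where $\|\cdot\|$ is the distance to the nearest integer.

Suppose $\|By/p\|>1/10$. Since $BD\le p/10$, none of $y,y+1,\dots,y+D$ is divisible by $p$.

By Dirichlet's theorem there is $1\le b\le B_0$ with $\|by/p\|<\kappa/3$. Since $b\mid B$, we also have $\|by/p\|>1/(10B)$. So the first $10B$ multiples of $by/p$ go all the way round $\mathbb R/\mathbb Z$ in steps shorter than $\kappa/3$. Hence there are integers $a$ and $x$ with
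$$1\le a\le Q,\qquad s\le x\le s+\kappa p/3,\qquad ay\equiv x\pmod p.$$

For $0\le i\le D$ the point $x+ai$ lies in the segment, so $\ell(a(y+i))=\sigma_{x+ai}$. If $a$ is a quadratic residue, this says $\ell(y+i)=\sigma_{x+ai}$. If $a$ is a non-residue, it says $\ell(y+i)=1-\sigma_{x+ai}$. In both cases $V$ annihilates the sequence, which proves the claim.

Now let $G(z)=\sum_{y=0}^{p-1}\ell(y)z^y$. For each primitive $p$-th root of unity $z\in\overline K$,
$$V(z^{-B})\,G(z^B)=\sum_{y\bmod p}R(y)z^{By}=F(z).$$
By the claim, $F$ may be taken to be a fixed Laurent polynomial with exponents in $[-p/10,p/10]$.

As $z$ runs over the primitive $p$-th roots of unity, $G(z^B)$ takes two values $\gamma_0$ and $\gamma_1$, each $(p-1)/2$ times. Their difference is a quadratic Gauss sum, whose square is $\pm p\ne0$. So $\gamma_0\ne\gamma_1$.

Each Laurent polynomial $F(z)-\gamma_\nu V(z^{-B})$ has exponents in $[-p/10,p/10]$ and at least $(p-1)/2>p/5$ nonzero roots. Both therefore vanish identically. Subtracting gives $V=0$, a contradiction. ∎

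**Part (b).** Put $r=n_p$. (Multiplication by $n_p$ is used in [4] to bound a different complexity measure.) Let $(\sigma_x)_{x\ge1}$ extend $\ell(1),\dots,\ell(N)$, and put
$$z_j=\sigma_{rj}+\sigma_j+1\qquad(j\ge1).$$
This sequence satisfies a monic recurrence of order $2L+1$, and it vanishes for $j\le\lfloor N/r\rfloor$. If $\lfloor N/r\rfloor\ge2L+1$, it vanishes identically.

But $\sigma$ is eventually periodic, so $z_j=1$ whenever $j$ is a large multiple of the period. Hence $\lfloor N/r\rfloor\le2L$. ∎

## 6. Exact formulas

### 6.1. Proof of Theorem 4

The power sums $P_j=\sum_{k=0}^{p-1}x_k^j$, for $j\in\mathbb Z$, are
$$P_j=1+\chi(j)\tau\quad(j\text{ odd}),\qquad P_j=p\,\mathbf 1_{p\mid j}\quad(j\text{ even}).\tag{6}$$

Multiply the $p\times p$ matrices $(x_k^{\,p-2i})_{i,k}$ and $(x_k^{\,\mu_l})_{k,l}$. The product has entries $P_{\mu_l+p-2i}$. By (6), its columns are of two kinds:

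- if $l\notin\{i_1,\dots,i_m\}$, column $l$ is $p\,\mathbf e_l$;
- column $i_v$ has entries $1+\chi(2)\chi(j_v-i)\tau=t^{-1}\big(t+\chi(j_v-i)\big)$.

So the product has determinant $p^{p-m}t^{-m}D$, where $D$ is the left side of (3).

On the other hand, the definition of $s_\lambda$ gives
$$\det(x_k^{\,\mu_l})=(-1)^{\operatorname{inv}\mu}\,s_\lambda(x)\det(x_k^{\,l}).$$
Since $pt=\chi(-1)/t$, we obtain
$$D=\Gamma\,(-1)^{\operatorname{inv}\mu}\big(\chi(-1)t\big)^{-m}s_\lambda(x),$$
where $\Gamma$ depends only on $p$ and $\zeta$.

To find $\Gamma$, take rows and columns $0,\dots,n$. Then $D=U$ by (1), and $\mu=(0,2,\dots,p-1,1,3,\dots,p-2)$. So $\lambda=0$ and $(-1)^{\operatorname{inv}\mu}=(-1)^{n(n+1)/2}=\chi(2)$. This gives (3). ∎

### 6.2. Contiguous minors

For partitions $\alpha,\beta$ with at most $p$ parts in total, write
$$[\alpha;\beta]=(\alpha_1,\alpha_2,\dots,0,\dots,0,\dots,-\beta_2,-\beta_1)\in\mathbb Z^p.$$
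Let $\mathrm{st}_r=(r,r-1,\dots,1)$ be the staircase partition.

**Corollary 10.** *Let $1\le m<p$ and $|s|\le n$. Define $r,r'\ge0$ by $2r+1=|2m-p+2s|$ and $2r'+1=|2m-p-2s|$. Then*
$$\det\big(t+\chi(j-i+s)\big)_{0\le i,j<m}=\pm\,t^{\,n+1-m}\,U\,s_{[\mathrm{st}_r;\,\mathrm{st}_{r'}]}(x).\tag{7}$$
*The sign is determined by (3). For $s=0$ it equals $(-1)^{r(r+1)/2}$.*

*Proof.* Here $\mu$ consists of the even numbers $2s,\dots,2s+2m-2$, followed by the odd numbers $2m-p,\dots,p-2$. These two progressions interlace or abut, because $|s|\le n$. Their upper ends differ by $2r+1$, and their lower ends differ by $2r'+1$.

Their union is therefore a run of consecutive integers, with $r$ further terms in steps of 2 above it and $r'$ such terms below it. Hence $\lambda=[\mathrm{st}_r;\mathrm{st}_{r'}]+(c,\dots,c)$ for some integer $c$. Adding $(c,\dots,c)$ multiplies a Schur function by $(\prod_kx_k)^c=\chi(-1)^c$. This proves (7).

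For $s=0$, both progressions are symmetric about $m-1$. Summing the entries of $\mu$ gives $c=m-n-1$, so the powers of $\chi(-1)$ cancel. Reflection about $m-1$ shows that
$$\operatorname{inv}\mu=\frac{m(p-m)}2=\frac{n(n+1)}2-\frac{r(r+1)}2,$$
which gives the stated sign. ∎

To evaluate these Schur functions we use Koike's formula [7]:
$$s_{[\alpha;\beta]}(x)=\sum_\nu(-1)^{|\nu|}s_{\alpha/\nu}(x)\,s_{\beta/\nu'}(x^{-1}).\tag{8}$$
The sum is over partitions $\nu$, and $\nu'$ is the conjugate partition. The right side is a polynomial in the power sums $P_{\pm j}$ that does not depend on $p$. Counting each $P_{\pm j}$ as degree 1, its only term of top degree is
$$P_1^{|\alpha|}P_{-1}^{|\beta|}\big/(H_\alpha H_\beta),$$
where $H_\alpha$ is the product of the hook lengths of $\alpha$.

**Corollary 11.** *Fix integers $k$ and $s$, put $m=n+1+k$, and let $r,r'$ be as in Corollary 10. They depend only on $k$ and $s$. For all large $p$,*
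$$\det\big(t+\chi(j-i+s)\big)_{0\le i,j<m}=\pm\,U\,\tau^{k}F(\tau).$$
*Here $F\in\mathbb Q[X]$ is given explicitly by (6) and (8). It has degree $w=\binom{r+1}2+\binom{r'+1}2$, and it depends only on $k$, $s$ and the values $\chi(j)$ with $|j|\le w$. Moreover, as $p\to\infty$ through primes $p\equiv1\pmod4$,*
$$\Big|\det\big(\chi(j-i+s)\big)_{0\le i,j<m}\Big|\sim\frac{a\,p^{(k+w)/2}}{H_{\mathrm{st}_r}H_{\mathrm{st}_{r'}}}.$$
*In particular this determinant is nonzero for all large $p\equiv1\pmod 4$.*

*Proof.* The first assertion follows by substituting (6) into (7) and (8). The leading coefficient of $F$ is $\pm1/(H_{\mathrm{st}_r}H_{\mathrm{st}_{r'}})$.

For $p\equiv1\pmod 4$, the integer minor is the average of the values at $\tau=-\sqrt p$ and $\tau=\sqrt p$. At the first, $|U|=a+b\sqrt p\sim2a$, which tends to infinity. At the second, $|U|=(a+b\sqrt p)^{-1}$. So the first value dominates. ∎

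**Examples.** Write $T_m=\det(\chi(j-i))_{0\le i,j<m}$, and let $p\ge7$. The following come from $s=0$ and $r=2,3$.

If $p\equiv1\pmod4$ and $c=(p-3-\chi(3))/3$, then
$$T_{(p-5)/2}=\chi(2)\,c\,\big(2a-(c+4)b\big).$$
For instance, $p=13$ has $a=18$, $b=5$ and $c=3$, so $T_4=-3$.

If $p\equiv3\pmod4$, then for an indeterminate $y$,
$$\det\big(y+\chi(j-i)\big)_{0\le i,j<(p-5)/2}=\Big(\frac{p-3+\chi(3)}3\Big)^2y .$$
This is the formula conjectured in [10, Conjecture 3.4]. The next size gives
$$T_{(p-7)/2}=\left(\frac{p^2-(15-5\chi(3))\,p+40-15\chi(3)+9\chi(5)}{45}\right)^2.$$
For instance, $T_8=49$ when $p=23$.

### 6.3. Proof of Theorem 5

Put $f=(p-1)/d$. For $z^d=1$, let $y_0=z$ and $y_k=\bar\chi(k)\zeta^k$ for $1\le k<p$. Multiply the $p\times p$ matrices $(\zeta^{-ik})_{i,k}$ and $(y_k^{\,j})_{k,j}$.

For the $f+1$ indices $j$ divisible by $d$, column $j$ of the product is $p\,\mathbf e_j$. For $j\in S$, column $j$ has entries
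$$z^j+\tau_j\,\chi(j-i)^j,\qquad\text{where}\quad \tau_j=\sum_{k=1}^{p-1}\bar\chi(k)^j\zeta^k.$$
Put $\Delta_0=\det(\zeta^{-ik})$ and $\Delta_1=\prod_{1\le k<l<p}(y_l-y_k)$. Taking determinants gives
$$p^{f+1}\det\big(z^j+\tau_j\chi(j-i)^j\big)_{i,j\in S}=\Delta_0\Delta_1\prod_{k=1}^{p-1}(z-y_k).$$

The matrix $(z^j)_{i,j\in S}$ has equal rows, so the determinant on the left is an affine function of the vector $(z^j)_{j\in S}$. This vector averages to zero over the $d$-th roots of unity. Averaging over $z$ gives
$$\det\big(\chi(j-i)^j\big)_{i,j\in S}=\frac{\Lambda}{d}\sum_{z^d=1}\prod_{k=1}^{p-1}(z-y_k),\qquad \Lambda=\frac{\Delta_0\Delta_1}{p^{f+1}\prod_{j\in S}\tau_j}.$$
It remains to show that $\Lambda^2=\pm p^{-2}$.

First, $\Delta_0^2=\pm p^p$, the discriminant of $X^p-1$.

Next, each nonzero residue class modulo $d$ occurs $f$ times in $S$. Pairing the Gauss sum of each character with that of its conjugate gives
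$$\Big(\prod_{j\in S}\tau_j\Big)^2=\pm p^{\,p-1-f}.$$

Finally, $\prod_{k\ge1}y_k=\pm1$. The map $(k,l)\mapsto(h,u)=(l-k,\ l/k)$ is a bijection from ordered pairs of distinct nonzero residues onto pairs with $h\ne0$ and $u\ne0,1$. Therefore
$$\pm\Delta_1^2=\prod_{\substack{k,l\ge1\\k\ne l}}\Big(1-\frac{y_l}{y_k}\Big)=\prod_{h\ne0}\ \prod_{u\ne0,1}\big(1-\bar\chi(u)\zeta^h\big)=\prod_{h\ne0}\frac{(1-\zeta^{dh})^f}{1-\zeta^h}=p^{\,f-1}.$$

The exponent of $p$ in $\Lambda^2$ is thus $p+(f-1)-2(f+1)-(p-1-f)=-2$. ∎
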